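\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Transcendental obstructions on Calabi--Yau threefolds]
{Transcendental obstructions to the Hasse principle on Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, over every number field, simply connected Calabi--Yau
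threefolds which violate the Hasse principle although all their
algebraic Brauer classes are constant. Rational points, and even
zero-cycles of odd degree, are ruled out by an explicit transcendental
quaternion algebra.
\end{abstract}
\maketitle

\section*{Introduction}

When a smooth projective variety over a number field $k$ has points over
all completions of $k$ but none over $k$, the usual explanation is the
obstruction of Manin \cite{Manin}, which comes from the Brauer group. A
Brauer class is called algebraic if it vanishes over $\bar k$ and
transcendental otherwise. Algebraic classes are governed by the Galois
action on the Picard group, and they account for most of the known
examples. The first failure of the Hasse principle caused by a
transcendental class was found by Harari \cite{Harari} on a conic bundle
threefold. On K3 surfaces such classes were first shown to obstruct weak
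approximation (see \cite{Wit,HVV}). Hassett and V\'arilly-Alvarado
\cite{HV} then proved that they can obstruct the Hasse principle, and
Berg and V\'arilly-Alvarado \cite{BV} obtained an example of order three.

Calabi--Yau threefolds offer much less room. Their geometric Brauer group
is finite, being the torsion subgroup of the third integral cohomology,
and it vanishes in the most familiar families (for exceptions see
\cite{BK,GP}). Hashimoto, Honigs, Lamarche and Vogt \cite{HHLV} gave the
first transcendental obstruction on such a threefold, a double quintic
symmetroid. It is an obstruction to weak approximation. As far as we know,
it has remained open whether a transcendental class can obstruct the Hasse
principle on a simply connected Calabi--Yau threefold.

In this paper we show that it can, over every number field, and on
threefolds which have no nonconstant algebraic Brauer class at all
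(Theorem \ref{main}). Over $\QQ$ one may take a crepant resolution of the
cover of $(\PP^1)^3$ given by
\begin{equation}\label{explicit}\tag{$*$}
\begin{aligned}
y^2&=93\,(x_1^2+3)(x_2^2+3)(x_3^2+3),\\
z^2&=31\,(x_1^2+96)(x_2^2+9)(x_3^2-21).
\end{aligned}
\end{equation}
Our threefolds have no points over any extension of odd degree. They belong
to a three-parameter family with Hodge numbers $(27,3)$ and are Zariski
dense in it.

The argument has a geometric part and an arithmetic part. In the first we
divide a product of three curves of genus one by an isogeny of degree four
and then by a Kummer action of $(\ZZ/2)^2$. Over $\mathbb{C}$ these
quotients are not new, as they fall under the classification of Donagi and
Wendland \cite{DW}. We find their Picard group as a Galois module, and we
write down an unramified quaternion algebra. Its two entries come from
different factors, like those of the algebras on Kummer surfaces in
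\cite{SZ}. In the second part we evaluate this algebra at local points. It
has six presentations, which differ by three constant quaternion algebras.
When these are ramified at the three pairs taken from a set of three
places, the local invariants can be made to add up to $1/2$.

\section{Biquadratic covers of $(\PP^1)^3$.}

Throughout, $k$ is a number field, $\Gamma=\operatorname{Gal}(\bar k/k)$,
and a bar denotes base change to $\bar k$. By a Calabi--Yau threefold we
mean a smooth projective geometrically connected threefold $X$ with trivial
canonical bundle and $H^1(\OO_X)=H^2(\OO_X)=0$. We call it simply connected
if $X(\mathbb{C})$ is. We write $\Br_1X$ for the group of algebraic classes
and $\Br_0X$ for the image of $\Br k$. General facts on Brauer groups can
be found in \cite{CTS}.

Let $P=(\PP^1)^3$ with affine coordinates $x_1,x_2,x_3$. For $i=1,2,3$ let
$f_i,g_i\in k[x_i]$ be polynomials of degree two such that $f_ig_i$ has
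four distinct roots. Let $Y$ be the cover of $P$ given by
\begin{equation}\label{cover}
y^2=f_1f_2f_3,\qquad z^2=g_1g_2g_3,
\end{equation}
where $y$ and $z$ take values in $\OO(1,1,1)$.

\subsection{The crepant resolution.}
Let $F_i,G_i\subset P$ be the zero divisors of $f_i,g_i$. For $i\neq j$
each of $F_i\cap F_j$ and $G_i\cap G_j$ consists geometrically of four
disjoint lines. Lines of the first kind do not meet lines of the second
kind, because $F_i\cap G_i=\emptyset$.

We blow up $F_1\cap F_2$, and then the strict transforms of $F_1\cap F_3$
and $F_2\cap F_3$, which have become disjoint. We do the same for the $G_i$.
This gives a smooth projective threefold $\tilde P$ over $k$. The strict
transforms $\tilde F$ of $\sum F_i$ and $\tilde G$ of $\sum G_i$ are
smooth. They meet transversally, since a point of $P$ lying on both
$\sum F_i$ and $\sum G_i$ belongs to at most one center, and that center is
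transversal to the remaining divisor through the point.

Let $E_f$ and $E_g$ be the sums of the exceptional divisors of the two
kinds, and let $H$ be the pull-back of $\OO(1,1,1)$. Then
\[
\tilde F\sim 2(H-E_f),\qquad \tilde G\sim 2(H-E_g),\qquad
K_{\tilde P}\sim -2H+E_f+E_g .
\]
So the equations \eqref{cover} define two double covers of $\tilde P$,
branched along $\tilde F$ and $\tilde G$. Their fiber product $X$ is smooth
and projective, and $K_X\sim0$. The natural map $X\to Y$ is an isomorphism
outside the preimage of the lines. In particular $Y$ is normal, being a
local complete intersection which is smooth in codimension one.

There is another description of $Y$. Let $C_i$ be the smooth curve of genus
one given by $y_i^2=f_i$, $z_i^2=g_i$. The group $V=(\ZZ/2)^2$ acts on it
by changing signs. A single change of sign has fixed points and acts by
$-1$ on the Jacobian $J_i$, while the change of both signs is a
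translation. Put
\[
A=C_1\times C_2\times C_3,\qquad
W=\{(\gamma_1,\gamma_2,\gamma_3)\in V^3:\ \gamma_1+\gamma_2+\gamma_3=0\}.
\]
The formulas $y=y_1y_2y_3$, $z=z_1z_2z_3$ give a finite birational map
$A/W\to Y$, so $Y=A/W$. A nonzero element of $W$ has at least two nonzero
components. Hence $W$ acts freely outside a subset of codimension two.

\begin{lem}\label{CY}
The variety $X$ is a simply connected Calabi--Yau threefold.
\end{lem}
\begin{proof}
Quotient singularities are rational, so $\OO_X$ and $\OO_Y$ have the same
cohomology. The direct image of $\OO_Y$ on $P$ is
\[
\OO\oplus\OO(-1,-1,-1)^{2}\oplus\OO(-2,-2,-2),
\]
which gives $h^0=1$ and $h^1=h^2=0$.

Consider the map $x_3\colon X\to\PP^1$. Over a point which is not a root of
$f_3g_3$ the fiber is smooth with trivial canonical bundle, and it resolves
a nodal biquadratic cover of $\PP^1\times\PP^1$. The same computation shows
that it is connected with $h^1(\OO)=0$. It is therefore a K3 surface and is
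simply connected. Over a root of $f_3g_3$ the fiber contains exceptional
divisors with multiplicity one. For a fibration of smooth varieties with
connected general fiber, in which every fiber has a reduced component, the
sequence
$\pi_1(\text{general fiber})\to\pi_1(X)\to\pi_1(\PP^1)$ is exact
\cite[Lemma 1.5]{Nori}. Hence $\pi_1(X)=1$.
\end{proof}

\subsection{Divisor classes.}
We use the following divisors on $\bar X$.
\begin{itemize}
\item $H_i$ is the class of a fiber of $x_i$.
\item For a root $s$ of $f_ig_i$, the divisor $R_s$ is the reduced preimage
of the strict transform of $\{x_i=s\}$.
\item For $i\ne j$ and roots $s,t$ of $f_i,f_j$, or of $g_i,g_j$, the
divisor $E_{st}=E_{ts}$ is the preimage of the exceptional divisor over the
line $\{x_i=s,\ x_j=t\}$.
\end{itemize}
Here a root is regarded as a point of the corresponding factor of $P$. The
divisors $R_s$ and $E_{st}$ are irreducible. For instance, if $s,t$ are
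roots of $f_1,f_2$, their function fields are
\[
\bar k\big(x_2,x_3,\sqrt{g_2g_3}\big)\quad\text{and}\quad
\bar k\big(u,x_3,\sqrt{uf_3},\sqrt{g_3}\big),\qquad u=\frac{x_1-s}{x_2-t}.
\]
The divisors of $x_i-s$ and of $y$ give the relations
\begin{equation}\label{relations}
H_i=2R_s+\sum_tE_{st},\qquad
H_1+H_2+H_3=\sum_sR_s+\sum_{\{s,t\}}E_{st}.
\end{equation}
In the first relation $s$ is a root of $f_i$. In the second the sums run
over the six divisors $R_s$ and the twelve divisors $E_{st}$ attached to
$f_1,f_2,f_3$. Let $\Lambda_f$ be the abstract abelian group generated by
these eighteen symbols and $H_1,H_2,H_3$, subject to \eqref{relations}.
Define $\Lambda_g$ in the same way. The group $\Gamma$ acts on both by
permuting the roots.

\begin{lem}\label{pic}
There is an exact sequence of $\Gamma$-modules
\[
0\longrightarrow\ZZ^3\longrightarrow\Lambda_f\oplus\Lambda_g
\longrightarrow\Pic\bar X\longrightarrow0,
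\]
in which the $i$-th basis vector goes to $(H_i,-H_i)$. The $E_{st}$ are
linearly independent in $\Lambda_f$ and in $\Lambda_g$. The maps
$\ZZ^3\to\Lambda_f$ and $\ZZ^3\to\Lambda_g$ are split injections of abelian
groups.
\end{lem}
\begin{proof}
Let $s$ be a root of $f_1$ and let $t,t'$ be the roots of $f_3$. Send $H_3$,
$E_{st}$ and $E_{st'}$ to $1$, send $R_s$ to $-1$, and send the other
generators to $0$. This respects \eqref{relations} and defines a
homomorphism $\Lambda_f\to\ZZ$. Permuting the indices we obtain a
retraction $\Lambda_f\to\ZZ^3$. The same works for $\Lambda_g$.

The $E_{st}$ are all the exceptional divisors of $\bar X\to\bar Y$. They
are therefore independent in $\Pic\bar X$, and the quotient by them is
$\Cl\bar Y$. It remains to show that $\Cl\bar Y$ has the presentation
obtained from \eqref{relations} and its analogue for $g$ by putting
$E_{st}=0$.

Since $W$ acts freely in codimension one, $\Cl\bar Y$ is the group
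$\Pic^W\!\bar A$ of $W$-linearized line bundles. We claim that the
exterior product
\begin{equation}\label{exterior}
\bigoplus_i\Pic^V\bar C_i\longrightarrow\Pic^W\!\bar A
\end{equation}
is surjective. Let $M$ be a $W$-linearized line bundle. The quotient of
$\Pic\bar A$ by $\bigoplus\Pic\bar C_i$ is the torsion free group
$\bigoplus_{i<j}\Hom(\bar J_i,\bar J_j)$. If $\gamma$ changes one sign,
then $(\gamma,0,\gamma)\in W$ acts by $-1$ on $\Hom(\bar J_1,\bar J_2)$,
and there are similar elements for the other summands. Hence
$M\cong M_1\boxtimes M_2\boxtimes M_3$, and the class of each $M_i$ is
$V$-invariant.

The obstruction to linearizing $M_i$ is the commutator pairing
$c_i\colon V\times V\to\bar k^*$ of lifts of elements of $V$ to $M_i$. The
product of the three pairings is trivial on $W$. Evaluating it on
$(\gamma,0,\gamma)$ and $(0,\gamma',\gamma')$ gives
$c_3(\gamma,\gamma')=1$, and likewise $c_1=c_2=1$. So every $M_i$ can be
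linearized. Two $W$-linearizations of $M$ differ by a character of $W$, and
such a character extends to $V^3$. This proves the claim.

An element of the kernel of \eqref{exterior} is a triple of trivial line
bundles, linearized by characters whose product is trivial on $W$. This
means that the three characters of $V$ are equal. Now $\Pic^V\bar C_i$ is
the group of invariant divisors modulo the divisors of invariant functions.
It is generated by $H_i$ and the four reduced ramified fibers $R_s$, with
the relations $2R_s=H_i$. Its subgroup of characters is generated by the
divisors of $y_i$ and $z_i$. Thus the kernel of \eqref{exterior} is
generated by the divisors of $y_1y_2y_3$ and $z_1z_2z_3$, and we get the
required presentation.
\end{proof}

\begin{rem}
The lemma gives $h^{1,1}(X)=27$. The Euler numbers of $\tilde P$,
$\tilde F$ and $\tilde G$ are all $56$, and that of $\tilde F\cap\tilde G$
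is $48$. So $e(X)=4\cdot56-2\cdot56-2\cdot56+48=48$ and $h^{2,1}(X)=3$.
\end{rem}

\subsection{Algebraic Brauer classes.}
Let $\delta_i\colon\Gamma\to\ZZ/2$ be the character by which $\Gamma$
permutes the roots of $f_i$.

\begin{lem}\label{H1}
If the characters $\delta_1,\delta_2,\delta_3$ are all equal, or are
linearly independent, then $H^1(\Gamma,\Lambda_f)=0$. The same holds with
$g$ in place of $f$.
\end{lem}
\begin{proof}
Let $N\subset\Lambda_f$ be the permutation module spanned by the $E_{st}$.
As $H^1(\Gamma,N)=0$, it suffices to show that every class in
$H^1(\Gamma,\Lambda_f)$ vanishes in $H^1(\Gamma,\Lambda_f/N)$.

Let $\tau_i\in\Lambda_f/N$ be the image of $R_s-R_{s'}$, where $s,s'$ are
the roots of $f_i$. By \eqref{relations} the torsion subgroup $T$ of
$\Lambda_f/N$ is generated by the $\tau_i$, with the relations $2\tau_i=0$
and $\tau_1+\tau_2+\tau_3=0$. The group $\Gamma$ acts trivially on $T$ and
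on the quotient $(\Lambda_f/N)/T\cong\ZZ^3$. The coboundary of $R_s$ in
$\Lambda_f/N$ is the homomorphism $\delta_i\tau_i$.

Let $T'\subset\Lambda_f$ be the preimage of $T$. Since
$H^1(\Gamma,\ZZ^3)=0$, our class is represented by a cocycle $c$ with
values in $T'$. Its image in $T$ is a homomorphism, which we write as
$\varphi=\sum\varphi_i\tau_i$ with $\varphi_i\in\Hom(\Gamma,\ZZ/2)$.

Fix roots $s,t$ of $f_1,f_2$, and for $D\in T'$ let $\mu(D)$ be the
coefficient of $E_{st}$ in $2D\in N$. The homomorphism $\mu\colon T'\to\ZZ$
is invariant under $\Gamma_{12}=\ker\delta_1\cap\ker\delta_2$. So
$\mu\circ c$ restricts to a continuous homomorphism $\Gamma_{12}\to\ZZ$,
which must be zero. Modulo $2$ the map $\mu$ factors through $T$, and by
\eqref{relations} it sends $\tau_1,\tau_2,\tau_3$ to $1,1,0$. Hence
$\varphi_1+\varphi_2$ vanishes on $\Gamma_{12}$. By symmetry
\[
\varphi_i+\varphi_j=m_{ij}\delta_i+m_{ji}\delta_j\qquad(i\neq j)
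\]
for some $m_{ij}\in\ZZ/2$.

In both cases of the lemma there are $m_i\in\ZZ/2$ such that
$\varphi_i+m_i\delta_i$ does not depend on $i$. This is clear when the
$\delta_i$ are equal. When they are independent, adding the three equations
shows that $m_{ij}$ depends only on $i$, and we take $m_i=m_{ij}$. Since
$\sum\tau_i=0$, we conclude that $\varphi=\sum m_i\delta_i\tau_i$ is a
coboundary.
\end{proof}

From now on we consider polynomials of a special shape. Let
$a,b_1,b_2,b_3\in k^*$ with $ab_i\neq1$, and put
\begin{equation}\label{normal}
r_i=1-ab_i,\qquad f_i=r_i(1-ax_i^2),\qquad g_i=r_i(x_i^2-b_i).
\end{equation}
Over $\bar k$ this is no restriction, because two disjoint pairs of points
of $\PP^1$ can be moved to $\pm1$ and $\pm\sqrt{\lambda}$. The geometric
parameters of $X$ are the three numbers $\lambda_i=ab_i$.

\begin{prop}\label{algebraic}
If $a,b_1,b_2,b_3$ are independent in $k^*/k^{*2}$, then $\Br_1X=\Br_0X$.
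\end{prop}
\begin{proof}
By the Hochschild--Serre spectral sequence $\Br_1X/\Br_0X$ embeds in
$H^1(\Gamma,\Pic\bar X)$. Lemma \ref{H1} applies to $\Lambda_f$ with equal
characters and to $\Lambda_g$ with independent ones. So by Lemma \ref{pic}
the group $H^1(\Gamma,\Pic\bar X)$ is the kernel of
\[
\Hom(\Gamma,\QQ/\ZZ)^3=H^2(\Gamma,\ZZ^3)\longrightarrow
H^2(\Gamma,\Lambda_f)\oplus H^2(\Gamma,\Lambda_g).
\]
Let $\chi$ be in this kernel. The subgroup of $\Gamma$ fixing $k(\sqrt a)$
acts trivially on $\Lambda_f$, so for this subgroup the map
$\ZZ^3\to\Lambda_f$ is a split injection of modules. Hence $\chi$ vanishes
on it. In the same way $\chi$ vanishes on the subgroup fixing
$k(\sqrt{b_1},\sqrt{b_2},\sqrt{b_3})$. The two fields meet in $k$, so the
two subgroups generate $\Gamma$ and $\chi=0$.
\end{proof}

\subsection{A quaternion algebra.}
We write Brauer groups additively and put
\[
\kappa_i=(a,r_i)\in\Br k,\qquad \alpha=(f_1,g_2)\in\Br k(X).
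\]
For the rest of the paper we assume that
\begin{equation}\label{sum}
\kappa_1+\kappa_2+\kappa_3=0 .
\end{equation}

We have $f_i+ag_i=r_i^2$, so $(f_i,ag_i)=0$. Moreover $(1-ax_i^2,a)=0$.
Together these give $(f_i,g_i)=(f_i,a)=\kappa_i$. Next, by \eqref{cover}
every row and every column of the matrix of classes $(f_i,g_j)$ adds up to
zero. This determines the matrix:
\begin{equation}\label{matrix}
\big((f_i,g_j)\big)_{i,j}=
\begin{pmatrix}
\kappa_1&\alpha&\alpha+\kappa_1\\
\alpha&\kappa_2&\alpha+\kappa_2\\
\alpha+\kappa_1&\alpha+\kappa_2&\kappa_3
\end{pmatrix}.
\end{equation}

\begin{lem}\label{unramified}
The class $\alpha$ belongs to $\Br X$.
\end{lem}
\begin{proof}
The poles of $f_i$ and $g_j$ have even order, so $(f_i,g_j)$ is unramified
over $P\setminus(F_i\cup G_j)$. By \eqref{matrix} the same holds for
$\alpha$ whenever $i\neq j$. As $F_i\cap G_i=\emptyset$, these six open
sets cover $P$ except for the finite sets $F_1\cap F_2\cap F_3$ and
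$G_1\cap G_2\cap G_3$. No divisor of $X$ is mapped to a point of $P$. So
$\alpha$ is unramified in codimension one, and it lies in $\Br X$ by
purity.
\end{proof}

Let $U\subset X$ be the open set on which all $x_i$ are finite and all
$f_i,g_i$ are nonzero. The computation leading to \eqref{matrix} is also
valid for the values of these functions at a point of $U$. If one of the
values is a square, the corresponding row or column vanishes. We record
the consequence.

\begin{lem}\label{square}
Let $K\supset k$ be a field and $Q\in U(K)$. Suppose that $f_i(Q)$ or
$g_i(Q)$ is a square in $K$. If $i=1$ or $i=2$, then $\alpha(Q)=0$. If
$i=3$, then $\alpha(Q)$ is the image of $\kappa_1$ in $\Br K$.\qed
\end{lem}

\section{Calabi--Yau threefolds without rational points.}

This section is devoted to the following result.

\begin{thm}\label{main}
For every number field $k$ there are $a,b_1,b_2,b_3\in k^*$ such that the
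simply connected Calabi--Yau threefold $X$ defined by \eqref{cover} and
\eqref{normal} has the following properties.
\begin{enumerate}
\item The set $X(k_v)$ is nonempty for every place $v$ of $k$.
\item We have $\Br_1X=\Br_0X$.
\item The class $\alpha\in\Br X$ is transcendental, and
$\sum_v\inv_v\alpha(Q_v)=1/2$ for every $(Q_v)\in\prod_vX(k_v)$.
\item Every closed point of $X$ has even degree. In particular
$X(k)=\emptyset$.
\end{enumerate}
The parameters $(ab_1,ab_2,ab_3)$ of such threefolds are Zariski dense in
$\mathbb{A}^3$.
\end{thm}

\subsection{Local computations.}
We need two kinds of local behavior. Let $v$ be a place of $k$ and
$i\in\{1,2,3\}$.
\begin{itemize}
\item The index $i$ is \emph{good} at $v$ if $v$ is finite and
$2,a,b_i,r_i$ are units at $v$.
\item The index $i$ is \emph{split} at $v$ if either $v$ is finite and
$|ab_i|_v<|16|_v$, or $v$ is archimedean and $\kappa_i$ vanishes at $v$.
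\end{itemize}
If $i$ is good at $v$, then $\kappa_i$ vanishes at $v$. So by \eqref{sum},
if two indices are good at $v$, all three $\kappa_i$ vanish there.

\begin{lem}\label{evaluation}
Let $K$ be a finite extension of $k_v$ and let $Q\in X(K)$.
\begin{enumerate}
\item If the index $1$ or the index $2$ is split at $v$, then
$\alpha(Q)=0$. If the index $3$ is split at $v$, then $\alpha(Q)$ is the
image of $\kappa_1$ in $\Br K$.
\item If two indices are good at $v$, then $\alpha(Q)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The value of $\alpha$ is locally constant on $X(K)$, and $U(K)$ is dense in
$X(K)$ because $X$ is smooth. So we may assume that $Q\in U(K)$. We write
$x_i,f_i,g_i$ for the values at $Q$.

(1) Let $i$ be split at $v$. By Lemma \ref{square} it is enough to show
that $f_i$ or $g_i$ is a square. For $K=\mathbb{C}$ there is nothing to
prove. For $K=\mathbb{R}$ the equality $(f_i,g_i)=\kappa_i=0$ says that
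they are not both negative. Let $v$ be finite. Then $1+u$ is a square in
$K$ whenever $|u|<|4|$. In particular $r_i$ is a square. If
$|ax_i^2|<|4|$, then $f_i$ is a square. Otherwise $x_i\neq0$ and
\[
|b_i/x_i^2|=|ab_i|/|ax_i^2|<|4|,
\]
so $g_i=r_ix_i^2(1-b_i/x_i^2)$ is a square.

(2) Let $i\neq j$ be good at $v$. All three constant classes vanish over
$K$, so $\alpha(Q)=(f_i,g_j)$. Write $x_i$ in coprime integral homogeneous
coordinates. Up to squares, $f_i$ and $g_i$ are the values of two integral
binary forms whose reductions have no common zero. So at least one of them
has even valuation. If the other has odd valuation, then $(f_i,g_i)=0$
forces the first one to be a square, and $\alpha(Q)=0$ by Lemma
\ref{square}. The same applies to $j$. In the remaining case $f_i$ and
$g_j$ have even valuation. As the residue characteristic is odd,
$(f_i,g_j)=0$.
\end{proof}

\begin{lem}\label{points}
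If two indices are good at $v$, then $X(k_v)\neq\emptyset$.
\end{lem}
\begin{proof}
We may assume that the good indices are $1$ and $2$. We first find
$x_3\in k_v$ at which $f_3$ and $g_3$ are nonzero of even valuation.
Suppose that the unit $a$ is a square in $k_v$. Then $f_3$ has a simple
root in $k_v$, at which $g_3=r_3^2/a$, and a suitable point near this root
will do. If $a$ is not a square, the vanishing of $\kappa_3=(a,r_3)$ shows
that $r_3$ has even valuation, and any $x_3$ of large absolute value will
do.

Let $i$ be good and let $d,e$ be units. The curve $dy_i^2=f_i$,
$ez_i^2=g_i$ has smooth reduction of genus one. The reduction has a
rational point by the Hasse--Weil bound, so the curve has infinitely many
$k_v$-points by Hensel's lemma. Thus the pair of values of $f_i$ and $g_i$
can be put in any pair of square classes of even valuation. Choose $x_2$ so
that $f_2$ and $g_2$ are nonzero squares. Choose $x_1$ so that $f_1f_3$ and
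$g_1g_3$ are nonzero squares. This gives a point of $U(k_v)$.
\end{proof}

\subsection{The obstruction.}

\begin{prop}\label{criterion}
Suppose that there are three distinct places $v_1,v_2,v_3$ of $k$ such
that:
\begin{itemize}
\item[(a)] the class $\kappa_i$ is ramified exactly at the two places $v_j$
with $j\neq i$;
\item[(b)] the index $i$ is split at $v_i$, for $i=1,2,3$;
\item[(c)] at every other place some index is split or two indices are
good.
\end{itemize}
Then $\sum_v\inv_v\alpha(Q_v)=1/2$ for every $(Q_v)\in\prod_vX(k_v)$, and
every closed point of $X$ has even degree.
\end{prop}
\begin{proof}
Note that (a) implies \eqref{sum}. Let $Q$ be a point of $X$ over a finite
extension $K$ of $k_v$. By Lemma \ref{evaluation} we have $\alpha(Q)=0$ if
$v=v_1$ or $v=v_2$. The same holds if $v\notin\{v_1,v_2,v_3\}$, because
$\kappa_1$ vanishes there. If $v=v_3$, then $\alpha(Q)$ is the image of
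$\kappa_1$, whose invariant over $K$ is $[K:k_v]/2$. Taking $K=k_v$ we get
the first assertion.

Now let $Q$ be a closed point with residue field $k'$. The reciprocity law
for $\alpha(Q)\in\Br k'$ gives
\[
0=\sum_w\inv_w\alpha(Q)=\sum_{w\mid v_3}\frac{[k'_w:k_{v_3}]}{2}
=\frac{[k':k]}{2}\quad\text{in }\QQ/\ZZ .
\]
So $[k':k]$ is even.
\end{proof}

\begin{ex}\label{overQ}
Let $k=\QQ$ and $a=-3$, and take the data in the following table.
\[
\begin{array}{c|c|c|c|c|c}
i& b_i& ab_i& r_i& \kappa_i\text{ is ramified at}& v_i\\ \hline
1& -32/3& 32& -31& 3,\ \infty& 2\\
2& -1& 3& -2& 2,\ \infty& 3\\
3& 7/3& -7& 8& 2,\ 3& \infty
\end{array}
\]
Replacing $x_i$ by $x_i/3$ and rescaling $y$ and $z$ turns \eqref{cover}
into the equations \eqref{explicit} of the introduction.

Conditions (a) and (b) of Proposition \ref{criterion} can be read from the
table. At a prime $p>3$ all indices are good, except for the index $1$ at
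$p=31$ and the index $3$ at $p=7$. So (c) holds, and $X$ has no closed point
of odd degree. By Lemma \ref{points} it has $\QQ_p$-points for all $p>3$.

For the remaining places we use \eqref{explicit}. At
$(x_1,x_2,x_3)=(1,0,2)$ the equations become
\[
y^2=6^2\cdot217,\qquad z^2=3^2\cdot(-51119).
\]
Both $217$ and $-51119$ are congruent to $1$ modulo $24$, so we get points
over $\QQ_2$ and $\QQ_3$. There is a real point over $(0,0,5)$.

Finally, $a,b_1,b_2,b_3$ are equal to $-3,-6,-1,21$ modulo squares, and
these classes are independent. So $\Br_1X=\Br_0X$ by Proposition
\ref{algebraic}. A constant class cannot give an obstruction, hence
$\alpha$ is transcendental.
\end{ex}

\subsection{Arbitrary number fields.}
It remains to meet the conditions of Propositions \ref{algebraic} and
\ref{criterion} in general, without losing local points.

\begin{proof}[Proof of Theorem \ref{main}]
Choose a nonsquare $a\in k^*$ and put $L=k(\sqrt a)$. Choose three finite
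places $v_1,v_2,v_3$ at which $a$ is not a square. For each $j$ fix
$\rho_j\in k_{v_j}^*$ which is not a norm from $k_{v_j}(\sqrt a)$. In
particular $\rho_j\neq1$. Let $S$ consist of $v_1,v_2,v_3$, the archimedean
places, and the places at which $2$ or $a$ is not a unit. For each $v\in S$
fix $\xi_v\in k_v^*$ so small that $1-a\xi_v^2$ is a nonzero square.
Finally, choose three distinct places $w_1,w_2,w_3$ outside $S$, with
uniformizers $\pi_1,\pi_2,\pi_3$.

We choose $r_1,r_2,r_3\in k^*$ in this order and put $b_i=(1-r_i)/a$. We
require that $(a,r_i)$ be ramified exactly at the places $v_j$ with
$j\neq i$, and that $r_i$ be sufficiently close to
\begin{itemize}
\item $\rho_j$ at $v_j$, for $j\neq i$;
\item $1$ at the other places of $S$;
\item $1-\pi_i$ at $w_i$;
\item $-1$ at $w_j$ for $j\neq i$, and at the finitely many places outside
$S$ where some index smaller than $i$ is not good.
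\end{itemize}
If $r_i$ is close to $-1$ at a place outside $S$, then $i$ is good there.
So the indices smaller than $i$ are good at $w_i$, and no place receives
two different conditions.

Such an $r_i$ exists. The quaternion algebra ramified exactly at the two
places $v_j$, $j\neq i$, is split by $L$, so it equals $(a,c)$ for some
$c\in k^*$. At these two places neither $c$ nor the prescribed value is a
local norm from $L$. At the other places of the list both are local norms,
since the prescribed value is $1$ or a unit at a place unramified in $L$.
In all cases the prescribed value divided by $c$ is a local norm. By weak
approximation in $L$ we can take $r_i=c\,N_{L/k}(\eta)$ with $\eta\in L^*$.
Shrinking the neighborhoods we can avoid any finite set of values. Hence
there are infinitely many choices at each of the three steps, and the
resulting triples $(ab_1,ab_2,ab_3)=(1-r_1,1-r_2,1-r_3)$ are Zariski dense
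in $\mathbb{A}^3$.

We now check the four properties. The index $i$ is split at each place of
$S$ where $r_i$ is close to $1$. At a place outside $S$ at most one index
fails to be good, because all indices larger than the first such one are
good by construction. So Proposition \ref{criterion} applies. It gives (4)
and the formula in (3).

For $v\notin S$ there are $k_v$-points by Lemma \ref{points}. Let $v\in S$.
If $r_i$ is close to $1$ at $v$, then $f_i(\xi_v)$ and $g_i(\xi_v)$ are
close to $1-a\xi_v^2$ and $\xi_v^2$, so they are nonzero squares. When $v$
is none of the $v_j$, this gives a point with $x_1=x_2=x_3=\xi_v$. When
$v=v_j$, take $x_j=\xi_v$ and put the other two coordinates equal to $0$.
For both indices $i\neq j$ the values $f_i(0)=r_i$ and $g_i(0)=-r_ib_i$ are
close to the nonzero numbers $\rho_j$ and $-\rho_j(1-\rho_j)/a$. So the
right hand sides of \eqref{cover} are again nonzero squares. This proves
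(1).

At $w_i$ the element $b_i$ has valuation one, while $a$ and the other $b_j$
are units. As $a$ is not a square, $a,b_1,b_2,b_3$ are independent modulo
squares, and (2) follows from Proposition \ref{algebraic}. By (1) and the
formula in (3) the class $\alpha$ is not constant. By (2) it is therefore
transcendental.
\end{proof}

\begin{rem}
The construction only yields classes of order two. We do not know whether a
transcendental class of odd order can obstruct the Hasse principle on a
simply connected Calabi--Yau threefold, as it can on a K3 surface
\cite{BV}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BK} V. Batyrev, M. Kreuzer, \emph{Integral cohomology and mirror
symmetry for Calabi--Yau 3-folds}, in: Mirror Symmetry V, AMS/IP Stud. Adv.
Math. 38, 2006, 255--270.

\bibitem{BV} J. Berg, A. V\'arilly-Alvarado, \emph{Odd order obstructions
to the Hasse principle on general K3 surfaces}, Math. Comp. 89 (2020),
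1395--1416.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov, \emph{The
Brauer--Grothendieck Group}, Ergeb. Math. Grenzgeb. (3) 71, Springer, 2021.

\bibitem{DW} R. Donagi, K. Wendland, \emph{On orbifolds and free fermion
constructions}, J. Geom. Phys. 59 (2009), 942--968.

\bibitem{GP} M. Gross, S. Pavanelli, \emph{A Calabi--Yau threefold with
Brauer group $(\ZZ/8\ZZ)^2$}, Proc. Amer. Math. Soc. 136 (2008), 1--9.

\bibitem{Harari} D. Harari, \emph{Obstructions de Manin transcendantes},
in: Number Theory (Paris, 1993--1994), London Math. Soc. Lecture Note Ser.
235, 1996, 75--87.

\bibitem{HHLV} S. Hashimoto, K. Honigs, A. Lamarche, I. Vogt, \emph{A
transcendental Brauer--Manin obstruction to weak approximation on a
Calabi--Yau threefold}, with an appendix by N. Addington, Res. Number
Theory 8 (2022); arXiv:2009.05862.

\bibitem{HV} B. Hassett, A. V\'arilly-Alvarado, \emph{Failure of the Hasse
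principle on general K3 surfaces}, J. Inst. Math. Jussieu 12 (2013),
853--877.

\bibitem{HVV} B. Hassett, A. V\'arilly-Alvarado, P. Varilly,
\emph{Transcendental obstructions to weak approximation on general K3
surfaces}, Adv. Math. 228 (2011), 1377--1404.

\bibitem{Manin} Yu. I. Manin, \emph{Le groupe de Brauer--Grothendieck en
g\'eom\'etrie diophantienne}, Actes du Congr\`es International des
Math\'ematiciens (Nice, 1970), Tome 1, 1971, 401--411.

\bibitem{Nori} M. V. Nori, \emph{Zariski's conjecture and related
problems}, Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983), 305--344.

\bibitem{SZ} A. N. Skorobogatov, Yu. G. Zarhin, \emph{The Brauer group of
Kummer surfaces and torsion of elliptic curves}, J. Reine Angew. Math. 666
(2012), 115--140.

\bibitem{Wit} O. Wittenberg, \emph{Transcendental Brauer--Manin obstruction
on a pencil of elliptic curves}, in: Arithmetic of Higher-Dimensional
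Algebraic Varieties, Progr. Math. 226, 2004, 259--267.

\end{thebibliography}

\end{document}
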